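\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\title[The parabolic multiplier on lines]{The Hilbert transform along the parabola and the cubic Carleson theorem: a short proof of a theorem of Ramos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pv}{\operatorname{p.v.}}
\newcommand{\sgn}{\operatorname{sign}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{quest}{Question}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\begin{document}

\begin{abstract}
Ramos proved that the restrictions to lines of the multiplier of the parabolic Hilbert transform satisfy Carleson-type maximal estimates in $L^p$, uniformly in the slope. We give a short proof of this theorem. One correlation estimate, valid for every pair of scales and proved with the second derivative test, replaces the three $TT^*$ arguments of the original proof. It also lowers from five to three the degree in which the polynomial Carleson theorem is used.
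\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
The Hilbert transform along the parabola and its Fourier multiplier are
\[
\mathcal{H}f(x,y)=\pv\int_\R f(x-t,y-t^2)\,\frac{\dd t}{t},
\qquad
m(\xi,\eta)=\pv\int_\R e^{-i(\xi t+\eta t^2)}\,\frac{\dd t}{t}.
\]
Nagel, Rivi\`ere and Wainger \cite{NRW} showed that $\mathcal H$ is bounded on $L^p(\R^2)$ for $1<p<\infty$.

The ordinary Hilbert transform remains bounded on these spaces when one takes a supremum over linear modulations, by the theorem of Carleson \cite{Carleson} and Hunt \cite{Hunt}. Stein and Wainger \cite{SW01} treated polynomial modulations with no linear term by the $TT^*$ method. Lie \cite{Lie1,Lie2} treated all polynomial modulations by time-frequency analysis, and Zorin-Kranich \cite{ZK} extended this to general Calder\'on--Zygmund kernels in every dimension.

Pierce and Yung \cite{PY} began the study of maximal modulations of singular integrals along paraboloids. The central planar problem appears in the work of Guo, Pierce, Roos and Yung \cite{GPRY}.

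\begin{quest}\label{q}
Does the operator
\[
f\mapsto\sup_{N_1,N_2\in\R}\left|\pv\int_\R f(x-t,y-t^2)\,e^{iN_1t+iN_2t^2}\,\frac{\dd t}{t}\right|
\]
map $L^2(\R^2)$ boundedly to itself?
\end{quest}

To our knowledge this is open. Roos \cite{Roos} and Becker \cite{Becker1} studied smoother anisotropic kernels, Becker \cite{Becker2} treated certain linear modulations in higher dimensions, and Hsu and Lie \cite{HL} recently bounded the supremum over $N_2$ with $N_1=0$. Our subject is the one-dimensional model of Question~\ref{q} that was solved by Ramos \cite{Ramos}.

\subsection{Main results}
For $a,b\in\R$, let $T_{a,b}$ be the operator on the line with Fourier multiplier $\eta\mapsto m(a\eta+b,\eta)$, and let $T_{\infty,b}$ be the one with multiplier $\eta\mapsto m(\eta,b)$. Put
\[
\mathcal C_af(x)=\sup_{N,b\in\R}\big|T_{a,b}(e^{iN\cdot}f)(x)\big|.
\]

\begin{theorem}[{Ramos \cite[Theorem 1]{Ramos}}]\label{lines}
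For every $1<p<\infty$,
\[
\sup_{a\in\R\cup\{\infty\}}\|\mathcal C_a\|_{p\to p}<\infty.
\]
\end{theorem}

As in \cite{Ramos}, we pass to a model operator with a square root in the phase. The symbol $[u]^{1/2}$ stands for one of the two functions $|u|^{1/2}$ and $\sgn(u)|u|^{1/2}$. Define
\begin{equation}\label{model}
\mathfrak Cf(x)=\sup\left|\int_{\varepsilon<|t|<R}f(x-t)\,e^{iNt+ib[1+t]^{1/2}}\,\frac{\dd t}{t}\right|,
\end{equation}
where the supremum is over $N,b\in\R$, over $0<\varepsilon<R<\infty$, and over both choices of root.

\begin{prop}\label{reduction}
Let $1<p<\infty$. If $\mathfrak C$ is bounded on $L^p(\R)$, then Theorem~\ref{lines} holds for this $p$.
\end{prop}

\begin{theorem}\label{main}
The operator $\mathfrak C$ is bounded on $L^p(\R)$ for every $1<p<\infty$.
\end{theorem}

This contains \cite[Theorem 2]{Ramos}, in which the supremum over $R$ is outside the norm.

The operator $\mathcal C_\infty$ is the quadratic Carleson operator, so every proof of Theorem~\ref{lines} has to use or reprove a case of the polynomial Carleson theorem. We use it in degree three, where \cite{Ramos} uses degree five. Otherwise we need only classical tools, and no result of \cite{Ramos} is assumed.

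The outline of the proof of Theorem~\ref{main} is that of Ramos, which builds on \cite{SW01,GPRY,GHLR}: replace the phase by a polynomial near $t=0$, and use $TT^*$ elsewhere. Ramos treats three oscillatory regimes by separate $TT^*$ arguments, each of which controls the second and third derivatives of a phase jointly through a matrix inequality. In the hardest regime, where $b$ is large and $|t|\approx r$ is small, he fixes the dyadic sizes of both $b$ and $r$ and then sums over both. This requires a gain of a power of $b$, and hence a polynomial of degree at least four.

The simplification is that a single parameter,
\[
|b|\min\{r^4,r^{1/2}\},
\]
controls the correlation of \emph{any} two dyadic pieces of the kernel, however different their scales and coefficients are (Lemma~\ref{correlation}). The reason is that the second derivatives of two translates of the square root have a monotone quotient. The three regimes thus merge into one, and there is no decomposition in $b$, no matrix inequality and no need for smooth cutoffs.

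\subsection{Notation and tools}
We write $A\lesssim B$ if $A\le CB$ with $C$ depending at most on $p$ and on any subscripts, and $A\approx B$ if $A\lesssim B\lesssim A$. We use $\widehat f(\eta)=\int f(x)e^{-ix\eta}\,\dd x$. Other conventions for $\widehat f$ and $m$ only relabel the lines and conjugate the operators by a dilation or reflection, so they do not affect Theorem~\ref{lines}. All estimates are proved for Schwartz functions and extend to $L^p$ by density.

The Hardy--Littlewood maximal operator is denoted by $M$. Summing over dyadic annuli gives
\begin{equation}\label{HL}
\int_{|t|\le\rho}|f(x-t)|\Big(\frac{|t|}{\rho}\Big)^{\theta}\frac{\dd t}{|t|}\lesssim_\theta Mf(x)
\qquad(\rho,\theta>0).
\end{equation}
We quote two results. Theorems~\ref{lines} and~\ref{main} use them only with $d=3$ and $n=2$.

\begin{known}[Polynomial Carleson theorem; \cite{Lie2}, and \cite{ZK} in this form]\label{PC}
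For $d\ge1$ and $1<p<\infty$, the operator
\[
\mathcal P_df(x)=\sup_{\deg P\le d}\ \sup_{0<\varepsilon<R<\infty}
\left|\int_{\varepsilon<|t|<R}f(x-t)\,e^{iP(t)}\,\frac{\dd t}{t}\right|,
\]
where $P$ runs over real polynomials, is bounded on $L^p(\R)$.
\end{known}

\begin{known}[{Van der Corput's lemma; \cite[Chapter VIII, \S1.2]{Stein}}]\label{vdC}
Let $n\ge2$ and $\delta>0$. If $\Phi$ is real and smooth on a compact interval $J$, and $|\Phi^{(n)}|\ge\delta^{-n}$ on $J$, then for every smooth $\psi$,
\[
\left|\int_Je^{i\Phi}\psi\right|\lesssim_n\delta\left(\sup_J|\psi|+\int_J|\psi'|\right).
\]
\end{known}

\section{Proof of Proposition \ref{reduction}}

The substitution, the use of both roots and the limiting argument in this section are taken from \cite[Section 2]{Ramos}. We scale first, so that only one kernel has to be examined.

\subsection{From all slopes to one}
The truncations of the integral defining $m$ are uniformly bounded \cite{SW70}. Fourier inversion and dominated convergence therefore give
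\[
T_{\infty,b}f(x)=\pv\int_\R f(x-s)\,e^{-ibs^2}\,\frac{\dd s}{s},
\]
so that $\mathcal C_\infty f\le\mathcal P_3f$. For $a\in\R$ they give
\begin{equation}\label{space}
\mathcal C_af(x)=\sup_{N,b\in\R}\left|\pv\int_\R f(x-as-s^2)\,e^{iN(as+s^2)+ibs}\,\frac{\dd s}{s}\right|.
\end{equation}
If $a\ne0$, replacing $s$ by $as/2$ shows that $\mathcal C_af(x)=\mathcal C_2[f(\sigma\,\cdot)](x/\sigma)$ with $\sigma=a^2/4$. Hence $\|\mathcal C_a\|_{p\to p}=\|\mathcal C_2\|_{p\to p}$.

For fixed $x,N,b$, the integral in \eqref{space} is continuous in $a$: pair $s$ with $-s$ and use dominated convergence. Thus $\mathcal C_0f\le\liminf_{j\to\infty}\mathcal C_{1/j}f$, and Fatou's lemma gives $\|\mathcal C_0\|_{p\to p}\le\|\mathcal C_2\|_{p\to p}$. It remains to treat $a=2$.

\subsection{Passage to the model operator}
Substitute $t=2s+s^2$ and write $w=|1+t|^{1/2}$. Each $t>-1$ has the two preimages $s=-1\pm w$, with $|\dd s|=\dd t/(2w)$. The integral in \eqref{space} becomes $e^{-ib}\pv\int f(x-t)e^{iNt}K_b(t)\,\dd t$, where
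\[
K_b(t)=\frac{\one_{t>-1}}{2w}\left(\frac{e^{ibw}}{w-1}-\frac{e^{-ibw}}{w+1}\right)
=\one_{t>-1}\,\frac{i\sin bw+w^{-1}\cos bw}{t}.
\]
The principal values agree because the image of $\{|s|<\varepsilon\}$ differs from $\{|t|<2\varepsilon\}$ by a set of $\dd t/|t|$-measure $O(\varepsilon)$. Now write
\[
K_b(t)=\frac{e^{ib\sgn(1+t)w}-e^{-ibw}}{2t}+\one_{|t|<1}\,\frac{e^{ibw}+e^{-ibw}}{2t}+\kappa(t)\cos bw,
\]
where the first term vanishes for $t<-1$, and
\[
\kappa(t)=\frac{w^{-1}\one_{t>-1}-\one_{|t|<1}}{t}.
\]
The function $\kappa$ is integrable, since it is bounded near $0$, is $O(|1+t|^{-1/2})$ near $-1$, and is $O(|t|^{-3/2})$ at infinity. Each of the first two terms contributes at most $\mathfrak Cf(x)$. Therefore
\[
\mathcal C_2f\le2\,\mathfrak Cf+|\kappa|*|f|,
\]
and Young's inequality completes the proof. \qed

\section{Proof of Theorem \ref{main}}\label{proofmain}

Let
\[
\omega(r)=\min\{r^4,r^{1/2}\}\approx\frac{r^4}{(1+r)^{7/2}}\qquad(r>0).
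\]
Fix $N,b,\varepsilon,R$ and the root in \eqref{model}. If $b=0$, the integral is at most $\mathcal P_3f(x)$ in modulus. Otherwise define $\rho>0$ by $|b|\,\omega(\rho)=1$, and split the integral at $|t|=\rho$.

\medskip
\noindent\textbf{Part 1: The range $|t|\le\rho$.}
There is a real polynomial $P$ of degree at most three such that
\begin{equation}\label{approx}
\big|b[1+t]^{1/2}-P(t)\big|\lesssim(|t|/\rho)^{1/2}\qquad\text{for }|t|\le\rho.
\end{equation}
Indeed, if $\rho\le1$, take the cubic Taylor polynomial of $b\sqrt{1+t}$ at $0$. The error is $\lesssim|b|t^4=(|t|/\rho)^4$, by Taylor's theorem for $|t|\le1/2$ and trivially for $1/2\le|t|\le1$. If $\rho>1$, take the constant $P=b$. The error is then at most $2|b||t|^{1/2}=2(|t|/\rho)^{1/2}$.

By \eqref{approx} and \eqref{HL}, replacing $b[1+t]^{1/2}$ by $P(t)$ changes this part of the integral by $O(Mf(x))$. So this part is $\lesssim\mathcal P_3f(x)+Mf(x)$.

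\medskip
\noindent\textbf{Part 2: The range $|t|>\rho$.}
The points of $(-2,-1/2)$ contribute $O(Mf(x))$, and we discard them. We cut what is left into dyadic pieces of the following kind. For $\lambda\ge1$, let $\mathcal K_\lambda$ be the set of all kernels
\[
k(t)=\one_I(t)\,\frac{e^{iNt+ib[1+t]^{1/2}}}{t},
\]
with any $N,b\in\R$ and either root, where $I$ is a compact interval and, for some $r>0$,
\[
I\subset\{r\le|t|\le2r\}\setminus(-2,-1/2),\qquad|b|\,\omega(r)\ge\lambda.
\]
We fix one such $r$ for each $k$ and call it the \emph{scale} of $k$. Put
\[
A_\lambda f=\sup_{k\in\mathcal K_\lambda}|k*f|.
\]

For $j\ge0$ we have $|b|\,\omega(2^j\rho)\ge2^{j/2}$, and the annulus $2^j\rho<|t|\le2^{j+1}\rho$ meets the remaining domain of integration in at most three intervals. Together with Part~1, this gives the pointwise bound
\begin{equation}\label{pointwise}
\mathfrak Cf\lesssim\mathcal P_3f+Mf+\sum_{j\ge0}A_{2^{j/2}}f.
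\end{equation}
Theorem~\ref{main} follows from \eqref{pointwise}, Theorem~\ref{PC} and the next proposition.

\begin{prop}\label{decay}
For each $1<p<\infty$ there is $c_p>0$ such that $\|A_\lambda f\|_p\lesssim\lambda^{-c_p}\|f\|_p$ for all $\lambda\ge1$.
\end{prop}

The proposition rests on the following correlation estimate.

\begin{lemma}\label{correlation}
If $k,\tilde k\in\mathcal K_\lambda$ have scales $r\le\tilde r$, then for every $h\ne0$,
\[
\left|\int_\R k(t)\,\overline{\tilde k(t+h)}\,\dd t\right|
\lesssim\frac1{\tilde r}\left(\frac{\lambda|h|}{\tilde r}\right)^{-1/3}\one_{|h|\le4\tilde r}.
\]
\end{lemma}

\begin{proof}
Mark the parameters of $\tilde k$ with a tilde. The integral equals $\int_Je^{i\Phi}\psi$, where
\[
J=I\cap(\tilde I-h),\qquad\psi(t)=\frac1{t(t+h)},
\]
and $\Phi(t)$ is $b[1+t]^{1/2}-\tilde b[1+t+h]^{1/2}$ plus an affine function. The interval $J$ has length at most $r$, and it is empty unless $|h|\le4\tilde r$. On $J$ we have $|\psi|\le1/(r\tilde r)$ and $|\psi'|\le2/(r^2\tilde r)$, so
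\begin{equation}\label{amplitude}
\sup_J|\psi|+\int_J|\psi'|\le\frac3{r\tilde r}.
\end{equation}

Put $u=|1+t|$ and $v=|1+t+h|$. For $t\in J$, neither $t$ nor $t+h$ lies in $(-2,-1/2)$, so $u\approx1+r$ and $v\approx1+\tilde r$. With signs that are constant on $J$,
\[
G:=4v^{3/2}\,\Phi''=\pm b\,(v/u)^{3/2}\pm\tilde b.
\]
Differentiation removes $\tilde b$. Since $|(v/u)'|=|h|/u^2$, we get
\[
|G'|=\tfrac32\,|b||h|\,v^{1/2}u^{-5/2}.
\]
Let $t_0$ minimize $|G|$ on $J$. Either $G(t_0)=0$ or $G$ has constant sign on $J$, and in both cases $|G(t)|\ge|G(t)-G(t_0)|$. By the mean value theorem, and then by $1+\tilde r\le(1+r)\tilde r/r$,
\[
|\Phi''(t)|\gtrsim\frac{|b||h|\,|t-t_0|}{(1+\tilde r)(1+r)^{5/2}}
\ge\frac{|h|}{\tilde r}\cdot\frac{|b|\,r^4}{(1+r)^{7/2}}\cdot\frac{|t-t_0|}{r^3}.
\]
The middle factor is $\approx|b|\,\omega(r)\ge\lambda$. Hence
\[
|\Phi''(t)|\gtrsim\frac{|t-t_0|}{\delta^3}\quad\text{on }J,
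\qquad\text{where }\delta=r\left(\frac{\lambda|h|}{\tilde r}\right)^{-1/3}.
\]
The part of $J$ where $|t-t_0|<\delta$ contributes at most $2\delta/(r\tilde r)$ to the integral. The rest consists of at most two intervals, on which $|\Phi''|\gtrsim\delta^{-2}$. By Theorem~\ref{vdC} and \eqref{amplitude}, these also contribute $O(\delta/(r\tilde r))$. This is the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
We use the $TT^*$ argument of \cite{SW01}, in the form found in \cite{GPRY}. As $\mathcal K_\lambda$ is a subset of the separable space $L^1(\R)$, the supremum defining $A_\lambda f$ can be restricted to a countable set, and by monotone convergence it is enough to treat finite sets. So it suffices to bound the linear operator
\[
Tf(x)=\int_\R k_x(x-y)f(y)\,\dd y
\]
uniformly over measurable maps $x\mapsto k_x\in\mathcal K_\lambda$ with finite range. Let $r_x$ be the scale of $k_x$. For $g\in L^2(\R)$,
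\[
\|T^*g\|_2^2\le\iint|g(x)||g(z)|\left|\int_\R k_x(t)\,\overline{k_z(t+z-x)}\,\dd t\right|\dd x\,\dd z.
\]
The integrand is symmetric in $x$ and $z$, so at the cost of a factor $2$ we may restrict to $r_x\le r_z$. Lemma~\ref{correlation} with $h=z-x$, followed by \eqref{HL} with $\theta=2/3$, gives
\begin{align*}
\|T^*g\|_2^2
&\lesssim\lambda^{-1/3}\int_\R|g(z)|\int_{|h|\le4r_z}|g(z-h)|\Big(\frac{|h|}{r_z}\Big)^{2/3}\frac{\dd h}{|h|}\,\dd z\\
&\lesssim\lambda^{-1/3}\int_\R|g|\,Mg\lesssim\lambda^{-1/3}\|g\|_2^2.
\end{align*}
Thus $\|T\|_{2\to2}\lesssim\lambda^{-1/6}$. Also $|Tf|\lesssim Mf$, so $\|T\|_{q\to q}\lesssim_q1$ for all $1<q<\infty$. Riesz--Thorin interpolation proves the proposition.
\end{proof}

This proves Theorem~\ref{main} and, by Proposition~\ref{reduction}, Theorem~\ref{lines}.

\section{Comments and remarks}

\subsection{Why the degree is three}
For large $b$, a quadratic Taylor polynomial approximates the phase up to $|t|\approx|b|^{-1/3}$. One cannot begin Part~2 there, because there is no decay until $|t|\approx|b|^{-1/4}$.

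To see this, let $r$ be small, let $B=cr^{-4}$ with $c>0$ a small absolute constant, and take $f(y)=\one_{[-2r,0]}(y)\,e^{-iB\sqrt{1-y}}$. Given $x\in[0,r]$, put $b=B(1-x)^{-3/2}$ and
\[
\Psi(t)=Nt+b\sqrt{1+t}-B\sqrt{1-x+t},
\]
with $N$ chosen so that $\Psi'(0)=0$. Then $\Psi''(0)=0$, and $|\Psi'''|\lesssim Br$ on $[0,2r]$. So $\Psi$ varies by $O(c)$ on this interval, and
\[
\left|\int_r^{2r}f(x-t)\,e^{iNt+ib\sqrt{1+t}}\,\frac{\dd t}{t}\right|
=\left|\int_r^{2r}e^{i\Psi(t)}\,\frac{\dd t}{t}\right|\gtrsim1.
\]
The supremum of these integrals over $N\in\R$ and $b\approx B$ therefore has operator norm $\gtrsim1$ on $L^p$, although $Br^3\to\infty$ as $r\to0$. Thus the exponent $4$ in $\omega$, which is already implicit in the single-scale bound \cite[Lemma 4]{Ramos}, cannot be lowered.

\subsection{Other exponents and higher degrees}
Ramos \cite[Section 4]{Ramos} points to versions of Theorem~\ref{main} with other roots, and with a polynomial in place of $Nt$. Fix $0<\gamma<1$ and $d\ge1$, and consider \eqref{model} with the phases $Q(t)+b[1+t]^\gamma$, where $\deg Q\le d$. The proof in Section~\ref{proofmain} bounds this operator on $L^p$, $1<p<\infty$, after the following changes.

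Put $n=d+1$ and $\omega(r)=\min\{r^{n+2},r^\gamma\}$. In Part~1 use the Taylor polynomial of degree $d+2$. Then \eqref{approx} holds with exponent $\gamma$, and \eqref{pointwise} holds with $\mathcal P_{d+2}$ and $A_{2^{j\gamma}}$. In Lemma~\ref{correlation} take $G=v^{n-\gamma}\Phi^{(n)}$, which is a nonzero constant times $\pm b(v/u)^{n-\gamma}\pm\tilde b$. The same computation gives
\[
|\Phi^{(n)}(t)|\gtrsim_{d,\gamma}\frac{|b||h|\,|t-t_0|}{(1+\tilde r)(1+r)^{n+1-\gamma}}
\gtrsim_{d,\gamma}\frac{\lambda|h|}{\tilde r}\cdot\frac{|t-t_0|}{r^{n+1}}.
\]
By Theorem~\ref{vdC}, the lemma holds with $1/(n+1)$ in place of $1/3$. Proposition~\ref{decay} then follows as before, using \eqref{HL} with $\theta=n/(n+1)$.

\end{document}
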